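\documentclass{amsart}

\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\AP}{\mathrm{AP}^-}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
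\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}

\title{A short proof of successive failures of approachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unger showed that the approachability property can fail at every regular
cardinal from $\aleph_2$ to $\aleph_{\omega^2+3}$ while $\aleph_{\omega^2}$ is
strong limit. We give a simpler proof from the same large cardinal hypothesis.
The main device is a diagonal Prikry forcing whose interleaved collapses are
constrained by open sets instead of functions.
\end{abstract}

\maketitle

\section{Introduction}

Aronszajn constructed a special tree on $\aleph_1$ in ZFC, and Specker
\cite{specker} carried the construction to $\sigma^+$ whenever
$\sigma^{<\sigma}=\sigma$. Some hypothesis is needed, for Mitchell
\cite{mitchell} showed from a Mahlo cardinal that $\aleph_2$ may carry no special
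Aronszajn tree. This led to the project of removing such trees from as many
cardinals as possible at once. A special $\sigma^+$-Aronszajn tree yields a weak
square sequence \cite{jensen}, and hence Shelah's approachability property at
$\sigma^+$. So one way to pursue the project is to make approachability fail.

A serious obstacle appears at a singular strong limit cardinal $\nu$. To treat
$\nu^{++}$ one must have $2^\nu>\nu^+$, and in the classical models of this
inequality approachability holds at $\nu^+$. Gitik and Sharon \cite{GS} overcame
the obstacle with a diagonal supercompact Prikry forcing. Unger \cite{unger}
interleaved Mitchell collapses into their forcing, and obtained an interval of
failures which begins at $\aleph_2$ and passes a strong limit cardinal.

We give a new proof of his theorem. For a cardinal $\alpha$ let
$\alpha_0=\alpha$, $\alpha_\omega=\sup_n\alpha_n$ and
$\alpha_{\omega+1}=\alpha_\omega^+$, and for the other $i\le\omega+2$ let
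$\alpha_{i+1}$ be the least Mahlo cardinal above $\alpha_i$.

\begin{theorem}[Unger]\label{main}
Suppose that $\kappa_{\omega+3}$ exists and $\kappa$ is
$\kappa_{\omega+3}$-supercompact. Then in some generic extension
$\aleph_{\omega^2}$ is strong limit and $\tau\notin I[\tau]$ for every regular
$\tau$ with $\aleph_2\le\tau\le\aleph_{\omega^2+3}$.
\end{theorem}

We keep Unger's arrangement of cardinals and his use of two Mitchell collapses
between consecutive Prikry points. The simplification comes from three changes.

The first concerns the Prikry forcing. In \cite{unger} the future collapses are
constrained by functions of two Prikry points, whose classes lie in iterated
ultrapowers. To control these classes the embedding is lifted by altering a
generic, so that the factor maps have high critical points, and the Prikry lemma
is then proved in five rounds. Our constraints are open sets of pairs
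(point, condition). An open set is large if its image under one fixed embedding
meets one fixed generic filter. Nothing has to be represented by a function, so
an ordinary lifting suffices and no other ultrapower appears. The Prikry lemma
takes two diagonal intersections. Conditions with the same stem are compatible,
so the chain condition is immediate.

Second, we compute the collapse leading up to a Prikry point $\beta$ in the model
where stage $\beta$ of the preparation is computed. The forcing near $\beta$ is
then covered by a single product over that model. One proposition about this
product replaces the nine cases for double successors in \cite{unger}.

Third, a single bad scale serves for all successors of singular cardinals. It
reflects to the Prikry points, and it transfers to $\aleph_{\omega^2+1}$.

Several ideas are borrowed. Cohen posets from an inner model were used in Mitchell
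forcing by Abraham \cite{abraham}, and Lemma \ref{mitchell} is a version of
Mitchell's argument. Lemma \ref{centered} is due to Gitik and Krueger \cite{GK}.
The bad scale is Shelah's \cite{shelah79}, and its transfer follows Cummings and
Foreman \cite{CF}. Generics which guide the collapses are added by forcing in
\cite{unger}, and an auxiliary forcing plays this role in the later proof of the
tree property on the same interval by Cummings, Hayut, Magidor, Neeman, Sinapova
and Unger \cite{six}. Our filter of open sets is related to the filters of
constraints in the projected forcing of Foreman and Woodin \cite{FW}, and to
Prikry forcing with an ultrafilter containing the dense open subsets of a poset,
for which see \cite{BGH}. No result of \cite{unger} or \cite{six} is used.

Section \ref{prelim} fixes notation and states the facts that we quote. Section
\ref{prep} describes the preparation and the collapses, and Section
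\ref{prikry} the Prikry forcing. Section \ref{double} contains the general lemmas
on double successors, and Section \ref{final} completes the proof.

\section{Preliminaries}\label{prelim}

\begin{definition}
Let $\tau$ be regular and uncountable, and let $\vec a=\langle a_\xi\mid
\xi<\tau\rangle$ be a sequence of bounded subsets of $\tau$. A set $A$
\emph{approaches} $\gamma<\tau$ if $A$ is an unbounded subset of $\gamma$,
$\otp(A)<\gamma$, and $A\cap\zeta\in\{a_\xi\mid\xi<\gamma\}$ for all
$\zeta<\gamma$. We write $\AP(\tau)$ if for some $\vec a$, every $\gamma$ in some
club is approached by a set.
\end{definition}

The usual definition of an approachable point has $\otp(A)=\cf(\gamma)$ in place
of $\otp(A)<\gamma$. A set is in $I[\tau]$ if for some $\vec a$ all its points in
some club are approachable, and the approachability property is the statement
$\tau\in I[\tau]$. At a successor cardinal this clearly implies $\AP(\tau)$, so
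it is enough to refute $\AP(\tau)$. We use $\AP(\tau)$ because it visibly
persists to outer models in which $\tau$ is regular.

Let $\sigma$ be the supremum of an increasing sequence of regular cardinals
$\sigma_n$. A \emph{scale} is a sequence $\vec f=\langle f_\xi\mid
\xi<\sigma^+\rangle$ which is increasing and cofinal in $\prod_n\sigma_n$ modulo
finite. For any sequence $\vec f$ which is increasing modulo finite, a point
$\gamma$ of uncountable cofinality is \emph{good} if there is an unbounded
$A\subseteq\gamma$ such that $\langle f_\xi(n)\mid\xi\in A\rangle$ is strictly
increasing for all large $n$. Otherwise it is \emph{bad}.

If $\gamma$ is good, then every unbounded $B\subseteq\gamma$ contains a witness.
Indeed, choose a cofinal increasing sequence with $\xi_i<\eta_i<\xi_{i+1}$,
$\xi_i\in A$ and $\eta_i\in B$. For unboundedly many $i$ the inequalities
$f_{\xi_i}(n)<f_{\eta_i}(n)<f_{\xi_{i+1}}(n)$ hold from the same $n$ on, and
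these $\eta_i$ form a witness.

\begin{fact}[Shelah \cite{shelah79,shelah91}; see \cite{notes}]\label{shelah}
\leavevmode
\begin{enumerate}
\item If $\sigma$ is regular, then $\{\gamma<\sigma^+\mid\cf(\gamma)<\sigma\}\in
I[\sigma^+]$.
\item If a scale of length $\sigma^+$ has stationarily many bad points, then
$\sigma^+\notin I[\sigma^+]$.
\end{enumerate}
\end{fact}

A poset is \emph{$\tau$-closed} if decreasing sequences of length less than
$\tau$ have lower bounds. We use the basic theory of Easton support iterations
and lifted embeddings, and the following standard facts; see \cite{handbook}.
\begin{itemize}
\item (Easton's lemma) If $\B$ is $\tau$-cc and $\D$ is $\tau$-closed, then $\B$
is $\tau$-cc after forcing with $\D$, and $\D$ adds no sequences of ordinals of
length less than $\tau$ to the extension by $\B$.
\item (Term forcing) If $\B$ forces that $\dot\E$ is $\tau$-closed, then
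$\B*\dot\E$ is a projection of $\B\times\T$ for a $\tau$-closed poset $\T$.
\item $\Add(\rho,\eta)$ is $\gamma$-Knaster for every inaccessible $\gamma>\rho$.
The product of a $\gamma$-Knaster poset with a $\gamma$-cc (or $\gamma$-Knaster)
poset is $\gamma$-cc (or $\gamma$-Knaster).
\end{itemize}

\begin{definition}\label{defM}
Let $\rho<\sigma<\tau$ be regular with $\tau$ Mahlo. Let $\P$ be
$\Add(\rho,\tau)$ as computed in some inner model, and suppose that $\P$ is
$\sigma$-cc. Let $\C$ consist of the functions $f$ on $[\sigma,\tau)$ such that
$f(\xi)$ is a nice $\P\restrict(\xi+1)$-name for a condition in
$\Coll(\sigma,\xi)$, and is the empty name for all but fewer than $\sigma$ many
$\xi$. The poset $\M(\P,\sigma,\tau)$ consists of the pairs $(p,f)\in\P\times\C$,
where $(p',f')\le(p,f)$ if $p'\le p$ and
$p'\restrict(\xi+1)\Vdash f'(\xi)\le f(\xi)$ for all $\xi$. When $\P$ is the true
$\Add(\rho,\tau)$ we write $\M(\rho,\sigma,\tau)$.
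\end{definition}

Order $\C$ by $f'\le f$ if $(\emptyset,f')\le(\emptyset,f)$. We call $\P$ the
\emph{Cohen part} and $\C$ the \emph{term part} of $\M=\M(\P,\sigma,\tau)$. The
term part is $\sigma$-closed, and by mixing names the identity is a projection
from $\P\times\C$ onto $\M$. The poset $\M$ has size $\tau$ and collapses every
cardinal in $(\sigma,\tau)$. For inaccessible $\gamma\in(\sigma,\tau]$, the
$\Delta$-system lemma shows that the restriction $\M\restrict\gamma$ to
coordinates below $\gamma$ is $\gamma$-Knaster. Taking unions shows that
$\M(\rho,\sigma,\tau)$ is $\rho$-directed closed.

\section{The preparation forcing}\label{prep}

Let $V$ satisfy the hypothesis of Theorem \ref{main}. The notation $\alpha_i$
always refers to $V$. Put $\theta_\alpha=\alpha_{\omega+3}$,
$\theta=\theta_\kappa$ and $\nu=\kappa_\omega$. After forcing with
$\Add(\theta^+,1)$, which adds no $\theta$-sequences, we may assume that
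$2^\theta=\theta^+$. Let $j:V\to M$ be the ultrapower by a normal fine measure on
$\mathcal P_\kappa(\theta)$. Then $M$ computes each $\kappa_i$ correctly.

Let $Z$ be the set of Mahlo cardinals $\alpha\le\kappa$ which are limits of Mahlo
cardinals. Then $\kappa\in Z\cap j(Z)$, and $\theta_\alpha<\beta$ whenever
$\alpha<\beta\in Z$. Let $\A$ be the Easton support iteration of length
$\kappa+1$ which forces at each $\alpha\in Z$ with the full support product
\[
\HH(\alpha)=\prod_{1\le i\le\omega+2,\ i\ne\omega}\M(\alpha,\alpha_i,\alpha_{i+1}).
\]
This product is $\alpha$-directed closed, $\theta_\alpha$-Knaster and of size
$\theta_\alpha$. Let $G$ be $\A$-generic, let $G_\beta=G\restrict\beta$ and let
$W=V[G]$. The usual factor analysis shows that for $\beta\in Z$:
\begin{itemize}
\item $\A\restrict\beta$ is $\beta$-cc of size at most $\beta$, and $\beta$ is
Mahlo in $V[G_\beta]$;
\item $W$ is a $\beta$-closed extension of $V[G_\beta]$ and a
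$\theta_\beta^+$-closed extension of $V[G_{\beta+1}]$.
\end{itemize}

\begin{lemma}
In $W$ the embedding $j$ extends to $j:W\to M^*=M[j(G)]$, where
$j(G)\restrict(\kappa+1)=G$ and $M^*$ is closed under $\theta$-sequences.
\end{lemma}

\begin{proof}
This is Silver's argument. We have $j(\A)\restrict(\kappa+1)=\A$, and $M[G]$ is
closed under $\theta$-sequences in $W$. So the rest of $j(\A)$ is
$\theta^+$-closed in $W$. It has only $|j(\theta^+)|=\theta^+$ dense sets in
$M[G]$. Build in $W$ a generic for the stages below $j(\kappa)$, and lift $j$ to
$V[G_\kappa]$. The pointwise image of the $\HH(\kappa)$-generic is a directed set
of size $\theta<j(\kappa)$ in the target model, so it has a lower bound. Build
the generic for stage $j(\kappa)$ below this bound, and lift again.
\end{proof}

We now define the collapses. Let $\alpha<\beta$ be in $Z$ and let
$\P=\Add(\alpha_{\omega+2},\beta)^{V[G_\alpha]}$. Since $\P\times\HH(\alpha)$ is
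$\theta_\alpha$-cc in $V[G_\alpha]$, the poset $\P$ is $\theta_\alpha$-cc in
$V[G_{\alpha+1}]$, and hence in $V[G_\beta]$. Let $\Q(\alpha,\beta)$ be the
separative quotient of
\[
\M(\P,\theta_\alpha,\beta)\times\M(\theta_\alpha,\beta,\beta_1),
\quad\text{computed in }V[G_\beta].
\]
It has size at most $\beta_1$.

\begin{definition}
Let $\beta\in Z$. A poset $\U\in W$ \emph{lies above $\beta$} if it is a
projection of $\Add(\beta_{\omega+2},\eta)^{V[G_\beta]}\times\E$ for some $\eta$
and some $\E$ which is $\theta_\beta$-closed in $W$. A \emph{$\beta$-extension}
is a generic extension of $W$ by $\Sm\times\Q(\alpha,\beta)\times\U$, where
$\alpha\in Z\cap\beta$, $|\Sm|<\theta_\alpha$ and $\U$ lies above $\beta$. Its
\emph{steps} are the pairs $(\theta_\alpha,\beta)$ and $(\beta_i,\beta_{i+1})$
for $i\le\omega+2$, $i\ne\omega$.
\end{definition}

Splitting its first factor into Cohen and term parts shows that
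$\Q(\alpha,\beta)$ lies above $\alpha$.

\begin{proposition}\label{factor}
Let $(\sigma,\tau)$ be a step of a $\beta$-extension $W'$. Then $W'$ is contained
in a generic extension of $V[G_\beta]$ by a product
$\X\times\M(\P,\sigma,\tau)\times\Y\times\D$ such that in $V[G_\beta]$, for some
regular uncountable $\mu\le\sigma$,
\begin{enumerate}
\item $\X\times\P$ is $\mu$-cc,
\item $\Y$ is $\mu$-closed, and $\gamma$-Knaster for every inaccessible
$\gamma>\sigma$, and
\item $\D$ is $\tau$-closed.
\end{enumerate}
\end{proposition}

\begin{proof}
Work in $V[G_\beta]$, which contains a copy of $\Sm$. Apply term forcing over
$\HH(\beta)$ to the rest of $\A$ followed by $\E$. This puts $W'$ inside an
extension by
\begin{equation}\label{product}
\Sm\times\Q(\alpha,\beta)\times\HH(\beta)\times\Add(\beta_{\omega+2},\eta)\times\T,
\end{equation}
where $\T$ is $\theta_\beta$-closed. The product has one Mitchell factor for each
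step. We keep the factor $\M(\P,\sigma,\tau)$ of the given step, and replace each
later Mitchell factor by the product of its Cohen and term parts. These term
parts and $\T$ are $\tau$-closed, and go into $\D$.

Suppose that $\sigma\ne\beta_{\omega+1}$, and let $\mu=\sigma$. Put $\Sm$ and the
earlier Mitchell factors into $\X$. What remains is, after regrouping, a finite
product of posets $\Add(\rho,\cdot)$ with
$\rho\in\{\theta_\alpha,\beta,\beta_{\omega+2}\}$. Put such a poset into $\X$ if
$\rho<\sigma$, into $\Y$ if $\rho=\sigma$, and into $\D$ if $\rho>\sigma$, in
which case $\rho\ge\tau$. Clauses (2) and (3) are clear. If
$\sigma=\theta_\alpha$, then $\X=\Sm$ and (1) holds. Otherwise $\sigma$ is
inaccessible, and $\X\times\P$ is the product of a poset of size less than
$\sigma$ with finitely many $\sigma$-Knaster posets.

Suppose that $\sigma=\beta_{\omega+1}$, and let $\mu=\beta_1$. Split the factors
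$\M(\beta,\beta_n,\beta_{n+1})$ as well, and let $\Y$ be the product of their
term parts. It is $\beta_1$-closed and has size at most $2^{\beta_\omega}$. Put
$\Add(\beta_{\omega+2},\eta)$ into $\D$. What remains is
$\X=\Sm\times\Q(\alpha,\beta)\times\Add(\beta,\cdot)$, and $\X\times\P$ is
$\beta_1$-Knaster.
\end{proof}

\begin{corollary}\label{cardinals}
Let $\beta\in Z$.
\begin{enumerate}
\item In a $\beta$-extension $W'$, the cardinals in
$(\theta_\alpha,\theta_\beta]$ are exactly the $\beta_i$ for $i\le\omega+3$. The
models $W$ and $W'$ have the same cardinals in $[\beta_1,\theta_\beta]$.
\item A poset which lies above $\beta$ adds no $\beta_{\omega+1}$-sequences of
ordinals to $W$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For each step $(\sigma,\tau)$ the poset
$\X\times\M(\P,\sigma,\tau)\times\Y$ is $\tau$-cc, so $\tau$ remains regular by
Easton's lemma. Taking $\tau=\beta_n$, the same lemma gives
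$\cf^{W'}(\beta_{\omega+1})\ge\beta_n$ for all $n$. So $\beta_{\omega+1}$ is
preserved. The other cardinals are collapsed by the Mitchell factors, and those
above $\beta_1$ are already collapsed in $W$.

(2) Omit $\Sm\times\Q(\alpha,\beta)$ from \eqref{product}, and split the last
factor of $\HH(\beta)$. Its term part, $\Add(\beta_{\omega+2},\eta)$ and $\T$ are
$\beta_{\omega+2}$-closed. The rest of the product is $\beta_{\omega+2}$-cc, and
its generic belongs to $W$. Apply Easton's lemma.
\end{proof}

\section{The main forcing}\label{prikry}

In $W$ choose, for each $\alpha\in Z\cap\kappa$, a copy $\Q_\alpha$ of
$\Q(\alpha,\kappa)$ whose underlying set is contained in $\kappa_1$. Let
$\Q^*=j(\alpha\mapsto\Q_\alpha)(\kappa)$, a copy of $\Q(\kappa,j(\kappa))^{M^*}$.
This poset lies above $\kappa$ in $M^*$. It also does so in $W$, because
$M[G_\kappa]$ and $M^*$ are closed under $\theta$-sequences in $V[G_\kappa]$ and
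$W$ respectively.

Let $K$ be $\Q^*$-generic over $W$. By Corollary \ref{cardinals}, every
$\nu^+$-sequence of elements of $W$ in $W[K]$ belongs to $W$. As $\Q^*$ is
separative, it follows that any $\nu$ conditions in $K$ have a lower bound in
$K$. We define the main forcing in $W[K]$.

Write $\kappa(x)=x\cap\kappa$. Let $X_0=\{\delta\in Z\mid\min Z<\delta<\kappa\}$.
For $n\ge1$ let $X_n$ be the set of $x\in\mathcal P_\kappa(\kappa_n)$ such that
$\beta=\kappa(x)$ is in $Z$, $\otp(x)=\beta_n$, and
\[
\text{the suborder }\Q_\alpha\cap x\text{ is isomorphic to }\Q(\alpha,\beta)
\text{ for all }\alpha\in Z\cap\beta.
\]
Then $j[\kappa_n]\in j(X_n)$, since $j(\Q_\alpha)\cap j[\kappa_n]=j[\Q_\alpha]$
and $M^*$ computes $\Q(\alpha,\kappa)$ correctly. Let
\[
T_n=\{(x,c)\mid x\in X_n,\ c\in\Q_{\kappa(x)}\},\qquad T=\bigcup_{n<\omega}T_n.
\]
The $T_n$ are pairwise disjoint. Order $T$ by $(x',c')\le(x,c)$ if $x'=x$ and
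$c'\le c$. A subset of $T$ is \emph{open} if it is downward closed. For open $O$
let $O^\perp$ be the open set of points with no extension in $O$.

Write $(x,c)\prec(y,d)$ if $x\cup\{c\}\subseteq y$ and $|x|<\kappa(y)$. This
relation is transitive and does not depend on $d$. A \emph{stem} is a nonempty
finite $\prec$-increasing sequence $s$ with $s(i)\in T_i$ for all $i<|s|$. Stems
of equal length are ordered coordinatewise, and $s\prec u$ means that
$s(i)\prec u$ for all $i$. Since $\kappa_n^{<\kappa}=\kappa_n$, there are at most
$\kappa_{n-1}$ stems of length $n$ for $n\ge2$. Also $|T|=\nu$, so every subset
of $T$ is in $W$.

\begin{definition}
For open $A\subseteq T$ and $n\ge1$ let
\[
A^{(n)}=\{q\in\Q^*\mid(j[\kappa_n],q)\in j(A)\}.
\]
We call $A$ \emph{$n$-large} if $K$ meets $A^{(n)}$, and \emph{large} if it is
$n$-large for all $n\ge1$.
\end{definition}

For example, $\{(x,c)\in T\mid x\in Y\}$ is $n$-large whenever
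$j[\kappa_n]\in j(Y)$.

\begin{lemma}\label{large}
\leavevmode
\begin{enumerate}
\item If $A$ is large, $s$ is a stem of length $n$ and $\zeta<\kappa_n$, then
there is $(x,c)\in A$ such that $s\cat(x,c)$ is a stem and $\zeta\in x$.
\item If $O$ is open and not $n$-large, then $O^\perp$ is $n$-large.
\item An intersection of fewer than $\kappa$ large sets is large.
\item If $A_{s,\zeta}$ is large for all stems $s$ and all $\zeta<\nu$, then so is
the \emph{diagonal intersection}
\[
\Delta=\{(x,c)\in T\mid(x,c)\in A_{s,\zeta}
\text{ whenever }s\prec(x,c)\text{ and }\zeta\in x\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), any pair $(j[\kappa_n],q)$ with $q\in A^{(n)}$ witnesses the image of
the statement under $j$. For (2), $(O^\perp)^{(n)}$ is the set of conditions with
no extension in $O^{(n)}$, so $K$ meets one of these two sets.

The families in (3) and (4) belong to $W$, so we may apply $j$ to them. In $M^*$,
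a stem which is $\prec(j[\kappa_n],q)$ consists of elements of $j[\kappa_n]$ and
of subsets of $j[\kappa_n]$ of size less than $\kappa$. It is therefore $j(s)$
for a stem $s$. Hence
$\Delta^{(n)}\supseteq\bigcap_{s,\zeta}A_{s,\zeta}^{(n)}$. The filter $K$ meets
each of these $\nu$ open sets, so it meets their intersection. The proof of (3)
is the same, since $j$ commutes with intersections of fewer than $\kappa$ sets.
\end{proof}

\begin{definition}
A condition in $\R$ is a pair $(s,A)$ where $s$ is a stem and $A$ is large. We
put $(t,B)\le(s,A)$ if $|t|\ge|s|$, $t\restrict|s|\le s$, $B\subseteq A$, and
$t(i)\in A$ whenever $|s|\le i<|t|$.
\end{definition}

The order is transitive because large sets are open, and every condition has
arbitrarily long extensions. The conditions with a given stem form a directed
set. So $\R$ is a union of $\nu$ directed sets, and in particular is $\nu^+$-cc.

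Write $s\Vdash^*\varphi$ if $(s,A)\Vdash\varphi$ for some $A$. This passes to
stems $s'\le s$, and cannot hold for both $\varphi$ and $\neg\varphi$. For
$\Delta$ as in Lemma \ref{large}, the definitions give the following.
\begin{itemize}
\item[$(\dagger)$] Suppose that $t$ is a stem, $s=t\restrict n$ with $1\le n<|t|$,
$t(i)\in\Delta$ for all $i\ge n$, and $\zeta$ is in the first coordinate of
$t(n)$. Then $(t,A_{s,\zeta})\le(s,A_{s,\zeta})$.
\end{itemize}
We also use diagonal intersections of families $A_s$ which do not depend on
$\zeta$.

\begin{lemma}[Prikry lemma]\label{prikrylemma}
If no stem $s'\le s$ satisfies $s'\Vdash^*\varphi$, then $s\Vdash^*\neg\varphi$.
\end{lemma}

\begin{proof}
For each stem $s$ consider the open set
\[
O_s=\{u\in T_{|s|}\mid s\cat u\text{ is a stem and }s\cat u\Vdash^*\varphi\}.
\]
We first show that if $n=|s|$ and $O_s$ is $n$-large, then $s\Vdash^*\varphi$.
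Choose large sets $A_t$ such that $(t,A_t)\Vdash\varphi$ whenever
$t\Vdash^*\varphi$, and let $\Delta$ be their diagonal intersection. The set
$A=\Delta\cap(O_s\cup(T\setminus T_n))$ is large. Let $(t,B)\le(s,A)$ with
$|t|>n+1$. Then $t(n)\in O_s$, so $t\restrict(n+1)\Vdash^*\varphi$, and so
$t\Vdash^*\varphi$ by $(\dagger)$. Thus no extension of $(s,A)$ forces
$\neg\varphi$, and $(s,A)\Vdash\varphi$.

Call a stem \emph{null} if it satisfies the hypothesis of the lemma. If $s$ is
null, then $O_s$ is not $|s|$-large. So $O_s^\perp$, which contains
$T\setminus T_{|s|}$, is large. Let $D$ be the diagonal intersection of the sets
$O_s^\perp$ for null $s$, using $T$ for the other stems.

If $s$ is null, $u\in D$ and $s\cat u$ is a stem, then $s\cat u$ is null. Indeed,
let $s'\cat u'\le s\cat u$ be a stem. Then $s'$ is null and $s'\prec u$, so
$u\in O_{s'}^\perp$ and $u'\notin O_{s'}$. By induction on length, if $s$ is null
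then every extension of $(s,D)$ has a null stem. None of these extensions forces
$\varphi$, so $(s,D)\Vdash\neg\varphi$.
\end{proof}

Let $R$ be $\R$-generic over $W[K]$, and let $\langle x_n\mid n<\omega\rangle$ be
the sequence of first coordinates of its stems. Put $\lambda_n=\kappa(x_n)$ and
$\lambda_{n,i}=(\lambda_n)_i$. By Lemma \ref{large}(1), $\bigcup_nx_n=\nu$. So
$\sup_n\lambda_n=\kappa$, and $\nu$ is collapsed to $\kappa$. Let
\[
\LL_n=\prod_{i<n}(\Q_{\lambda_i}\cap x_{i+1})\cong
\prod_{i<n}\Q(\lambda_i,\lambda_{i+1}).
\]
This poset has size at most $\lambda_{n,1}$ in $W$. The stems with first
coordinates $x_0,\dots,x_n$ form a copy of $\LL_n\times\Q_{\lambda_n}$. Below a
condition with such a stem, $(t,B)\mapsto t\restrict n$ is a projection to
$\LL_n$. So $R$ induces an $\LL_n$-generic filter $L_n$.

\begin{lemma}\label{bounded}
Every subset of $\lambda_{n,\omega+1}$ in $W[K][R]$ belongs to $W[L_n]$.
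\end{lemma}

\begin{proof}
Let $\dot y$ name a subset of some $\chi<\kappa$. Consider any condition $(s,A)$
whose last entry $s(m)=(x_m,c_m)$ has $\lambda_m=\kappa(x_m)>\chi$. Such
conditions are dense. Identify the stems below $s$ with pairs
$(l,c)\in\LL_m\times\Q_{\lambda_m}$. Say that a stem \emph{settles} $\zeta$ if
some condition with that stem decides ``$\zeta\in\dot y$''. By Lemma
\ref{prikrylemma}, for $\zeta<\chi$ and $l\le s\restrict m$ the set
\[
\{c\le c_m\mid(l',c)\text{ settles }\zeta\text{ for some }l'\le l\}
\]
is dense and open below $c_m$. This family of at most $\lambda_{m,1}$ sets is in
$W$. The poset $\Q_{\lambda_m}$ is separative and lies above $\lambda_m$, so by
Corollary \ref{cardinals}(2) some $c$ belongs to all of them. Intersect $A$ with
one witnessing large set for each pair $(l,\zeta)$ such that $(l,c)$ settles
$\zeta$, and replace $c_m$ by $c$. The resulting condition forces
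\[
\dot y=\{\zeta<\chi\mid(l,c)\Vdash^*\zeta\in\dot y
\text{ for some }l\in\dot L_m\text{ below }s\restrict m\}.
\]
The relation between $l$ and $\zeta$ used here has size less than $\kappa$, so it
is in $W$. Thus each bounded subset of $\kappa$ belongs to some $W[L_m]$.

Finally, for $i\ge n$ the poset $\Q(\lambda_i,\lambda_{i+1})$ adds no subsets of
$\lambda_{n,\omega+1}\times\LL_i$ to $W$, and hence no nice $\LL_i$-names for
subsets of $\lambda_{n,\omega+1}$. So $W[L_{i+1}]$ and $W[L_i]$ have the same
subsets of $\lambda_{n,\omega+1}$.
\end{proof}

\begin{corollary}\label{structure}
\leavevmode
\begin{enumerate}
\item $W[L_{n+1}]$ contains all subsets of $\theta_{\lambda_n}$ in $W[K][R]$. It
is a $\lambda_n$-extension if $n\ge1$, and is contained in one if $n=0$. The
model $W[K]$ is contained in a $\kappa$-extension.
\item In $W[K][R]$ the cardinal $\kappa$ is strong limit, and the cardinals in
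$[\lambda_{0,\omega},\theta]$ are
\[
\lambda_{0,\omega+k}\ (k\le3),\quad
\lambda_{n,i}\ (n\ge1,\ i\le\omega+3),\quad
\kappa,\ \kappa_{\omega+1},\ \kappa_{\omega+2},\ \kappa_{\omega+3}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) use Lemma \ref{bounded}, and take $\U=\Q(\lambda_n,\lambda_{n+1})$. If
$n\ge1$, take $\alpha=\lambda_{n-1}$ and $\Sm=\LL_{n-1}$. For $W[K]$ take
$\U=\Q^*$. The list in (2) follows from (1), Corollary \ref{cardinals}, the
collapse of $\nu$ and the $\nu^+$-cc of $\R$. Since $\kappa$ is inaccessible in
each $W[L_n]$, it remains strong limit by Lemma \ref{bounded}.
\end{proof}

\section{The failure of approachability at double successors}\label{double}

The three lemmas of this section hold over any ground model.

\begin{lemma}\label{closed}
Suppose that $\B$ is $\tau$-cc and forces $\neg\AP(\tau)$, and that $\D$ is
$\tau$-closed. Then $\B\times\D$ forces $\neg\AP(\tau)$.
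\end{lemma}

\begin{proof}
Suppose that $(b,d)$ forces $\AP(\tau)$. After forcing with $\D$ below $d$, the
poset $\B$ is still $\tau$-cc. So in that extension there are a club $C$ and nice
$\B$-names $\dot a_\gamma,\dot A_\gamma$ for $\gamma<\tau$ such that, for
$\gamma\in C$, $b$ forces that $\dot A_\gamma$ approaches $\gamma$ with respect
to $\langle\dot a_\xi\mid\xi<\gamma\rangle$. Each name has size less than $\tau$,
so it lies in the ground model.

In the ground model build a decreasing $\tau$-sequence below $d$ whose
$\gamma$th term decides $\dot a_\gamma$, $\dot A_\gamma$ and the $\gamma$th
element of $C$. The decided values form a club and two sequences of names. For
$\gamma$ in this club, the statement about $b$ above involves fewer than $\tau$
of the values, so one term of the sequence forces it. By absoluteness it holds in
the ground model. So $b$ forces $\AP(\tau)$, a contradiction.
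\end{proof}

\begin{lemma}\label{mitchell}
Any product $\X\times\M(\P,\sigma,\tau)\times\Y\times\D$ which satisfies clauses
(1)--(3) of Proposition \ref{factor} forces $\neg\AP(\tau)$.
\end{lemma}

\begin{proof}
Let $\M=\M(\P,\sigma,\tau)$, with term part $\C$. Put
$\B_\gamma=\X\times(\M\restrict\gamma)\times\Y$ and $\B=\B_\tau$. Then
$\B_\gamma$ is $\gamma$-cc for inaccessible $\gamma\in(\sigma,\tau]$. By Lemma
\ref{closed} we may ignore $\D$.

For $b=(x,p,f,y)\in\B$ let
$b\restrict\gamma=(x,p\restrict\gamma,f\restrict\gamma,y)$. If
$r\le b\restrict\gamma$ in $\B_\gamma$, then replacing this part of $b$ by $r$
gives a condition $b\wedge r\le b$. So restriction is a projection onto
$\B_\gamma$.

Suppose that $b^*=(x^*,p^*,f^*,y^*)$ forces that $\langle\dot a_\xi\mid
\xi<\tau\rangle$ and $C$ witness $\AP(\tau)$. By the chain condition we may take
$C$ in the ground model, and each $\dot a_\xi$ to be a $\B_\gamma$-name for some
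$\gamma<\tau$. Since $\tau$ is Mahlo, there is an inaccessible $\gamma\in C$
above $\sigma$ such that $\dot a_\xi$ is a $\B_\gamma$-name for all $\xi<\gamma$.
Let $\dot A$ name a set approaching $\gamma$. As $\B_\gamma$ preserves the
regularity of $\gamma$, $b^*$ forces that $\dot A$ is not in the extension by
$\B_\gamma$.

By recursion on $i<\mu$ we choose ordinals $\xi_i,\eta_i<\gamma$ and conditions
$b_i^k=(x_i,p_i^k,f_i,y_i)\le b^*$ for $k<2$ such that
\begin{enumerate}
\item[(a)] the pairs $(f_i,y_i)$ decrease in $\C\times\Y$, and
$p_i^0\restrict\gamma=p_i^1\restrict\gamma$;
\item[(b)] both $b_i^k$ force $\dot A\cap\zeta_i=\dot a_{\xi_i}$, where
$\zeta_i=\sup_{l<i}(\eta_l+1)$;
\item[(c)] $b_i^0$ and $b_i^1$ decide ``$\eta_i\in\dot A$'' in opposite ways.
\end{enumerate}
At stage $i$ let $(f,y)$ be a lower bound in $\C\times\Y$ for $(f^*,y^*)$ and the
earlier pairs. Since $\zeta_i<\gamma$, we can extend $(x^*,p^*,f,y)$ to force
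$\dot A\cap\zeta_i=\dot a_{\xi_i}$ for some $\xi_i<\gamma$. Then extend the Cohen
coordinate $\gamma$ in two incompatible ways. This gives $u^0,u^1$ with
$u^0\restrict\gamma=u^1\restrict\gamma$.

There are $\eta_i$ and two extensions of $u^0$, with a common restriction $r$ to
$\gamma$, which decide ``$\eta_i\in\dot A$'' in opposite ways. Otherwise $\dot A$
could be computed in the extension by $\B_\gamma$, using the conditions below
$u^0$ whose restrictions are in the generic. Let $v^1\le u^1\wedge r$ decide
``$\eta_i\in\dot A$''. Of the two extensions of $u^0$ let $v$ be the one which
disagrees with $v^1$, and put $v^0=v\wedge(v^1\restrict\gamma)$. Then
$v^0\restrict\gamma=v^1\restrict\gamma$, and we may write
$v^k=(x_i,p_i^k,f^k,y_i)$.

Let $f_i(\xi)$ name $f^k(\xi)$ if $p_i^k\restrict(\xi+1)$ is in the generic, and
$f(\xi)$ if this holds for neither $k$. This makes sense, because the two cases
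coincide for $\xi<\gamma$ and exclude each other for $\xi\ge\gamma$. Then
$f_i\le f$ in $\C$ and $b_i^k\le v^k$, which completes stage $i$.

Since $\P\times\P\cong\P$, the poset $\X\times\P\times\P$ is $\mu$-cc. So there
are $l<i$ such that $(x_l,p_l^0,p_l^1)$ and $(x_i,p_i^0,p_i^1)$ are compatible.
Take $x\le x_l,x_i$. For $k<2$ the condition $(x,p_l^k\cup p_i^k,f_i,y_i)$ extends
both $b_l^k$ and $b_i^k$. By (b) and (c), these two conditions decide
``$\eta_l\in\dot a_{\xi_i}$'' in opposite ways. But they have the same
restriction to $\gamma$, and $\dot a_{\xi_i}$ is a $\B_\gamma$-name. This is a
contradiction.
\end{proof}

The last lemma is the form of the theorem of Gitik and Krueger \cite{GK} that we
need. We include a proof, since we apply it to a singular number of directed
sets.

\begin{lemma}\label{centered}
Let $\sigma$ be regular and uncountable and let $\tau=\sigma^+$. Suppose that
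$\AP(\tau)$ fails and that $\B$ is a union of fewer than $\sigma$ directed sets.
Then $\B$ forces $\neg\AP(\tau)$.
\end{lemma}

\begin{proof}
Let $\B=\bigcup_s\B_s$ be such a union. Working below a condition, suppose that
$\langle\dot a_\xi\mid\xi<\tau\rangle$ and a ground model club $C$ are forced to
witness $\AP(\tau)$. For a name $\dot a$, let $\dot a[s]$ be the set of $\eta$
such that for some $i$, a condition in $\B_s$ forces that $\eta$ is the $i$th
element of $\dot a$. Enumerate the sets $\dot a_\xi[s]\cap\zeta$ for
$\xi,\zeta<\tau$ in a sequence $\vec e$ of length $\tau$. Shrink $C$ so that for
$\gamma\in C$, those with $\xi,\zeta<\gamma$ appear before stage $\gamma$.

Let $\gamma\in C$ have cofinality $\sigma$, and let $\dot A$ name a set
approaching $\gamma$. For each $\zeta<\gamma$ choose a condition $b_\zeta$ which
decides $\otp(\dot A)$, decides $\min(\dot A\setminus\zeta)$ and its position in
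$\dot A$, and forces $\dot A\cap\zeta=\dot a_{\xi(\zeta)}$ for some
$\xi(\zeta)<\gamma$. Some $\B_s$ contains $b_\zeta$ for unboundedly many $\zeta$,
and then $\dot A[s]$ is unbounded in $\gamma$. Since $\B_s$ is directed,
$\dot A[s]\cap\zeta=\dot a_{\xi(\zeta)}[s]$ for these $\zeta$, and
$\eta\mapsto i$ is an increasing map from $\dot A[s]$ into the decided value of
$\otp(\dot A)$. So $\dot A[s]$ approaches $\gamma$ with respect to $\vec e$. Fact
\ref{shelah}(1) provides a sequence for the points of smaller cofinality.
Interleaving it with $\vec e$ gives $\AP(\tau)$ in the ground model, a
contradiction.
\end{proof}

\section{The failure of approachability in the final model}\label{final}

We begin in $W$ by choosing the first Prikry point. Products in this section are
taken over $2\le n<\omega$. Solovay \cite{solovay} proved that
$\tau^{<\kappa}=\tau$ whenever $\tau\ge\kappa$ is regular and $\kappa$ is
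$\tau$-supercompact. So $\prod_n\kappa_n$ has size $\nu^+$. Any $\nu$ of its
members have an upper bound modulo finite, so it carries a scale
$\vec f=\langle f_\xi\mid\xi<\nu^+\rangle$.

\begin{lemma}\label{delta}
In $W$ there is $\delta\in X_0$ such that the set $S$ of bad points for $\vec f$
of cofinality $\delta_{\omega+1}$ is stationary.
\end{lemma}

\begin{proof}
The point $\gamma=\sup j[\nu^+]$ belongs to $j(C)$ for every club
$C\subseteq\nu^+$, and has cofinality $\kappa_{\omega+1}$ in $M^*$. If it were
good for $j(\vec f)$, there would be a witness inside $j[\nu^+]$. Then for some
$n$, the map $\xi\mapsto f_\xi(n)$ would inject an unbounded subset of $\nu^+$
into $\kappa_n$. So $\gamma$ is bad. Since $\kappa\in j(X_0)$, elementarity gives
stationarily many bad points whose cofinality is $\delta_{\omega+1}$ for some
$\delta\in X_0$. One $\delta$ occurs stationarily often.
\end{proof}

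Fix such a $\delta$. Let $Z'$ be the set of $\beta\in Z\cap\kappa$ such that, in
$W$, some scale in $\prod_n\beta_n$ has stationarily many bad points of
cofinality $\delta_{\omega+1}$. By the closure of $M^*$, the scale $\vec f$
witnesses that $\kappa\in j(Z')$. So $\{(x,c)\in T\mid\kappa(x)\in Z'\}$ is
large, and we can choose $R$ so that $\lambda_0=\delta$ and $\lambda_n\in Z'$ for
all $n\ge1$. Let $J$ be $\Coll(\omega,\delta_\omega)$-generic over $W[K][R]$. The
final model is
\[
W^*=W[K][R][J].
\]
By Corollary \ref{structure}, in $W^*$ we have $\delta_{\omega+k}=\aleph_k$ and
$\kappa_{\omega+k}=\aleph_{\omega^2+k}$ for $k=1,2,3$. Also
$\lambda_{n,\omega}=\aleph_{\omega\cdot n}$ for $n\ge1$, and
$\kappa=\aleph_{\omega^2}$ is strong limit.

\begin{lemma}\label{doublefinal}
In $W^*$, $\tau\notin I[\tau]$ for every double successor cardinal
$\tau\in[\aleph_2,\aleph_{\omega^2+3}]$.
\end{lemma}

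\begin{proof}
By Proposition \ref{factor} and Lemma \ref{mitchell}, $\AP(\beta_i)$ fails for
$i\ne\omega,\omega+1$ in every model between $W$ and a $\beta$-extension. By
Corollary \ref{structure}(1), $\AP(\tau)$ therefore fails in $W[K][R]$ if
$\tau<\kappa$, and in $W[K]$ if $\tau$ is $\kappa_{\omega+2}$ or
$\kappa_{\omega+3}$. In the second case it also fails in $W[K][R]$ by Lemma
\ref{centered}, as $\R$ is a union of $\nu$ directed sets. In $W[K][R]$ the
predecessor of $\tau$ is regular and greater than
$\delta_\omega=|\Coll(\omega,\delta_\omega)|$. So $\AP(\tau)$ fails in $W^*$ by
Lemma \ref{centered} again.
\end{proof}

For successors of singular cardinals we use the following observation.

\begin{lemma}\label{staysbad}
A point of cofinality $\delta_{\omega+1}$ which is bad for a scale in $W$ is
still bad for that sequence in $W^*$.
\end{lemma}

\begin{proof}
The point has cofinality $\aleph_1$ in $W^*$. Fix a cofinal set $B\in W$ of order
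type $\delta_{\omega+1}$. If the point is good in $W^*$, then it has a witness
$A\subseteq B$. The collapse has size $\delta_\omega$, so a single condition in
$J$ forces unboundedly many ordinals into $A$. These form a witness in $W[K][R]$,
which belongs to $W$ by Lemma \ref{bounded} with $n=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{below}
In $W^*$, $\aleph_{\omega\cdot m+1}\notin I[\aleph_{\omega\cdot m+1}]$ for
$1\le m<\omega$.
\end{lemma}

\begin{proof}
Let $\beta=\lambda_m$, and take a scale and a stationary set of bad points which
witness that $\beta\in Z'$. By Lemma \ref{bounded}, applied to nice names for the
collapse, every subset of $\beta_{\omega+1}$ in $W^*$ lies in $W[L_m][J]$. This
is an extension of $W$ by a poset of size less than $\beta_2$. So the scale
remains a scale and the set remains stationary. Apply Lemma \ref{staysbad} and
Fact \ref{shelah}(2).
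\end{proof}

It remains to transfer $\vec f$ to $\kappa$.

\begin{lemma}\label{bounding}
If $h\in\prod_nx_n$ belongs to $W[K][R]$, then there is $\xi<\nu^+$ such that
$h(n)<f_\xi(n)$ for all large $n$.
\end{lemma}

\begin{proof}
Work in $W[K]$ with a name $\dot h$ for a member of $\prod_n\dot x_n$. For
$n\ge2$ let
\[
e(n)=\sup\{\zeta+1\mid s\Vdash^*\dot h(n)=\zeta
\text{ for some stem $s$ of length }n\}.
\]
There are at most $\kappa_{n-1}$ such stems, and each contributes at most one
$\zeta<\kappa_n$. So $e(n)<\kappa_n$. As $e\in W$, some $f_\xi$ eventually
dominates $e$.

If $|s|=n\ge2$ and $e(n)\le\zeta<\nu$, then Lemma \ref{prikrylemma} gives a large
set $A_{s,\zeta}$ with $(s,A_{s,\zeta})\Vdash\dot h(n)\ne\zeta$. Let
$A_{s,\zeta}=T$ otherwise, and let $\Delta$ be the diagonal intersection. The
conditions $(r,A)$ with $A\subseteq\Delta$ are dense. We claim that such a
condition forces $\dot h(n)<e(n)$ for all $n\ge\max(2,|r|)$. If not, some
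$(t,B)\le(r,A)$ with $|t|>n$ forces $\dot h(n)=\zeta$ for some $\zeta\ge e(n)$.
This $\zeta$ is in the first coordinate of $t(n)$. So $(\dagger)$ gives
$t\Vdash^*\dot h(n)\ne\zeta$, a contradiction.
\end{proof}

\begin{lemma}\label{top}
In $W^*$, $\aleph_{\omega^2+1}\notin I[\aleph_{\omega^2+1}]$.
\end{lemma}

\begin{proof}
For each $\xi$ the set
$T_1\cup\bigcup_{n\ge2}\{(x,c)\in T_n\mid f_\xi(n)\in x\}$ is large. So
$f_\xi(n)\in x_n$ for all large $n$. Let $g_\xi(n)=\otp(x_n\cap f_\xi(n))$ if
$f_\xi(n)\in x_n$, and $g_\xi(n)=0$ otherwise. The ordinals
$\otp(x_n)=\lambda_{n,n}$ are regular cardinals increasing to $\kappa$, and
$\vec g$ is increasing modulo finite in their product. By Lemma \ref{bounding} it
is a scale of length $\kappa^+$ in $W[K][R]$. It remains one in $W^*$, because
the collapse is smaller than each $\lambda_{n,n}$.

The set $S$ is stationary in $W^*$, since $K$ adds no subsets of
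$\kappa_{\omega+1}$ and the later forcing is $\kappa_{\omega+1}$-cc. Suppose that
$A$ witnesses that some $\gamma\in S$ is good for $\vec g$. Since
$\cf(\gamma)=\aleph_1$, we may thin $A$ so that for a fixed $m$ we have
$f_\xi(n)\in x_n$ for all $\xi\in A$ and $n\ge m$. Then $A$ witnesses that
$\gamma$ is good for $\vec f$, contrary to Lemma \ref{staysbad}. So every point
of $S$ is bad for $\vec g$, and Fact \ref{shelah}(2) applies.
\end{proof}

Lemmas \ref{doublefinal}, \ref{below} and \ref{top} cover every regular cardinal
in $[\aleph_2,\aleph_{\omega^2+3}]$. This proves Theorem \ref{main}.

\end{document}
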